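\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=1.05in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{notation}{Notation}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\C}{\mathbb C}
\newcommand{\cL}{\mathcal L}
\newcommand{\cK}{\mathcal K}
\newcommand{\cF}{\mathcal F}
\newcommand{\bc}{\mathbf c}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\GL}{GL}
\newcommand{\mat}[4]{\begin{pmatrix}#1&#2\\#3&#4\end{pmatrix}}

\begin{document}

\title{Algebraically Dependent Continued Fractions\\ of Linear Complexity}
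\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
George Raney showed in 1973 that a finite automaton can carry out any rational M\"obius transformation on continued fraction expansions. In this paper, we show that M\"obius transformations do not account for all algebraic relations between two transcendental numbers whose continued fractions have linear complexity. We give a two-state transducer that evaluates a rational function of degree two on an uncountable set of continued fractions. We deduce that for every quadratic map $f\in\Q(X)$ whose critical points generate a real quadratic field, $\Q(i)$ or $\Q(\sqrt{-3})$, there are uncountably many transcendental $\xi$ such that the expansions of $\xi$ and $f(\xi)$ both have linear complexity. Finally, we obtain the same conclusion for the Hurwitz continued fractions of a complex number and its square.
\end{abstract}

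\section{Introduction}

Continued fractions are poorly suited to arithmetic. The classical exception is the action of M\"obius transformations with rational coefficients: Marshall Hall \cite{hall} and George Raney \cite{raney} showed how to obtain the expansion of $(a\xi+b)/(c\xi+d)$ from that of $\xi$ with a finite amount of memory. Much less is known about a rational function $f$ of higher degree. By theorems of Harold Davenport \cite{dav} and Wolfgang Schmidt \cite{schm}, there are uncountably many $\xi$ such that $\xi$ and $f(\xi)$ both have bounded partial quotients. These numbers come from nested intervals, and the constructions give no combinatorial description of the two expansions.

The usual measure of the combinatorial simplicity of an expansion is the following.

\begin{definition}
Let $\xi=[a_0;a_1,a_2,\ldots]$ be irrational. We write $p(n,\xi)$ for the number of distinct blocks of length $n$ in $a_1a_2\ldots$. The continued fraction of $\xi$ has \textbf{linear complexity} if there is a constant $C$ such that $p(n,\xi)\le Cn$ for all $n\in\N$. The set of real numbers with this property is denoted by $\cL$.
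\end{definition}

Taking $n=1$, we see that the members of $\cL$ have bounded partial quotients. The set $\cL$ contains the quadratic irrationals and all Sturmian or automatic continued fractions. Transcendence results for such numbers were proved by Martine Queff\'elec \cite{quef}, by Allouche, Davison, Queff\'elec and Zamboni \cite{adqz}, and by Boris Adamczewski and Yann Bugeaud \cite{ab}. The algebraic members of $\cL$ were then completely determined with the Subspace Theorem.

\begin{theorem}[Y. Bugeaud, \cite{bug}, Theorem 1.1]\label{Bug}
If $\xi$ is a real algebraic irrational number whose continued fraction is not ultimately periodic, then $p(n,\xi)/n\to\infty$. In particular, every member of $\cL$ is quadratic or transcendental.
\end{theorem}

So one number in $\cL$ satisfies an algebraic equation only for the obvious reason. For two numbers, the obvious reason is a M\"obius transformation, since these preserve $\cL$ (Proposition \ref{Mob}). This leads to the two-variable form of Theorem \ref{Bug}.

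\begin{question}[M\"obius rigidity]\label{Que}
Let $\xi,\eta\in\cL$ be transcendental and algebraically dependent. Must $\eta$ be a M\"obius transform of $\xi$?
\end{question}

We have not found the question printed in this form, and we know of no earlier answer to it. With more than two numbers, relations between explicit expansions are easy to find: the folded continued fractions $2\sum\pm2^{-2^n}$ of \cite{vdps} satisfy four-term linear relations. Our main result, Theorem \ref{Main}, is an identity between two continued fractions. It shows that the answer to Question \ref{Que} is negative, and that many quadratic relations occur.

\begin{theorem}\label{General}
Let $f\in\Q(X)$ have degree two. Suppose that its critical points generate a real quadratic field, $\Q(i)$ or $\Q(\sqrt{-3})$. Then there are uncountably many transcendental numbers $\xi$ such that
\[
\xi\in\cL\quad\text{and}\quad f(\xi)\in\cL .
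\]
For such $\xi$, no M\"obius transformation with algebraic coefficients sends $\xi$ to $f(\xi)$.
\end{theorem}

The theorem applies to $X-1/X$, and to $X+D/X$ for every positive integer $D$ that is not a square. Rigidity already fails for the Fibonacci continued fraction, the extremal number studied by Damien Roy in \cite{roy}.

\begin{corollary}\label{Fib}
Let $\xi=[0;1,2,1,1,2,1,2,1,\ldots]$, where the partial quotients form the fixed point of $1\mapsto12$, $2\mapsto1$. Then the continued fraction
\[
\frac{\xi^2+2\xi}{3-2\xi-2\xi^2}=[3;1,3,4,2,3,1,3,3,2,4,3,\ldots]
\]
is morphic and has linear complexity.
\end{corollary}

The proof combines two known structures. The first is the three-term recurrence for the symmetric matrices attached to the palindromic prefixes of a characteristic Sturmian word (\cite{roy}, \cite{bl}). The second comes from the monodromy of Painlev\'e VI: the braid group acts by the same formulas on triples of reflections in dimension three and on triples of transvections in dimension two (\cite{dm}; see also \cite{boalch}). We prove what we need of both.

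Section 2 recalls characteristic words and defines the transducer. Section 3 proves the identity for certain periodic words (Theorem \ref{Periodic}). Section 4 deals with linear complexity. Section 5 contains the main result and the proofs of the statements above. Section 6 treats squares of complex numbers (Theorem \ref{Hur}).

\begin{notation}
The set of positive integers is $\N$. Invertible $2\times2$ matrices act on numbers as M\"obius transformations, and $M^{\top}$ is the transpose of $M$. We put
\[
R=\mat1101,\qquad L=\mat1011,\qquad J=\mat01{-1}0 .
\]
A finite word in $R$ and $L$ also denotes the corresponding product. For a non-empty finite word $u$, we write $u^\infty=uuu\ldots$. A sequence is morphic if it is the letter-to-letter image of a fixed point of a substitution.
\end{notation}

\section{Sturmian Words and a Transducer}

Define two morphisms on the alphabet $\{1,2\}$ by
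\[
\mu_1:\ 1\mapsto1,\ \ 2\mapsto12,\qquad\qquad \mu_2:\ 1\mapsto21,\ \ 2\mapsto2 .
\]
A \textbf{standard word} is the image of a letter under a composition, possibly empty, of these morphisms. For an irrational $\alpha\in(0,1)$, the \textbf{characteristic word} of slope $\alpha$ is $\bc=c_1c_2\ldots$, where
\[
c_n=1+\lfloor(n+1)\alpha\rfloor-\lfloor n\alpha\rfloor .
\]
The slope $(3-\sqrt5)/2$ gives the word in Corollary \ref{Fib}. The next facts are classical (\cite{loth}, Chapter 2).

\begin{lemma}\label{Sturm}
Let $\bc$ be the characteristic word of slope $\alpha$.
\begin{enumerate}[i.]
\item It has exactly $n+1$ factors of length $n$.
\item The number of letters $2$ in any factor of length $n$ differs from $n\alpha$ by less than $1$. In particular, $\bc$ is not ultimately periodic.
\item It has arbitrarily long prefixes that are standard words.
\end{enumerate}
\end{lemma}

Fix $m\in\N$. We attach two real numbers to every $\bc\in\{1,2\}^{\N}$. The first one is
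\[
x_m(\bc)=[0;mc_1,c_2,mc_3,c_4,\ldots].
\]
For the second one, we use a transducer with states $0$ and $1$. It starts in state $0$ and reads $\bc$ in pairs $c_1c_2,\ c_3c_4,\ldots$. For each pair it writes the block given by the table below. Afterwards, it changes state if the pair was $12$ or $21$, and keeps its state otherwise.
\begin{equation}\label{Table}
\begin{array}{c|cccc}
 & 11 & 22 & 12 & 21\\ \hline
\text{state }0 & RL^m & LR^mL^3 & RL^{m-1}R & LR^{m-1}L\\
\text{state }1 & R^mL & R^3L^mR & R^{m+1}L^3 & R^3L^{m+1}
\end{array}
\end{equation}
Thus, the state is the common parity of the numbers of letters $1$ and $2$ read so far.

Every block is non-empty and has at most $m+4$ letters. Of two consecutive blocks, at least one contains both $R$ and $L$. Hence the output has the form $R^{b_0}L^{b_1}R^{b_2}\ldots$ with $b_0\ge0$ and
\begin{equation}\label{Runs}
\forall n\in\N\qquad 1\le b_n\le 3(m+4).
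\end{equation}
We define
\[
y_m(\bc)=[b_0;b_1,b_2,\ldots].
\]
Both $x_m$ and $y_m$ are continuous on $\{1,2\}^{\N}$. Finally, put
\[
f_m(X)=\frac{m(X+1)^2-1}{m+2-2mX-2mX^2}.
\]

\section{Periodic Continued Fractions}

\begin{theorem}\label{Periodic}
For every $m\in\N$ and every standard word $u$,
\[
y_m(u^\infty)=f_m\bigl(x_m(u^\infty)\bigr).
\]
\end{theorem}

We prove a more general statement which is suited to induction. Let $\langle\cdot,\cdot\rangle$ be a non-zero alternating bilinear form on $\C^2$. For $v\in\C^2$, let $T(v)\in\SL_2(\C)$ be the transvection
\[
T(v)w=w+\langle v,w\rangle v .
\]
Then $T(-v)=T(v)$, and $GT(v)G^{-1}=T(Gv)$ for $G\in\SL_2(\C)$. Let $\Lambda$ be a linear map from the space of symmetric complex $2\times2$ matrices to $\C^2$.

\begin{definition}
A \textbf{configuration} consists of three symmetric matrices $S_0,S_1,S_2\in\SL_2(\C)$ and four matrices $A_0,A_1,B_0,B_1\in\SL_2(\C)$ such that, with
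\[
M_1=S_0S_1^{-1},\qquad M_2=S_0S_2^{-1},\qquad v_j=\Lambda(S_j),
\]
we have
\begin{gather}
\langle v_1,v_0\rangle=\tr M_1,\qquad \langle v_0,v_2\rangle=\tr M_2,\qquad \langle v_1,v_2\rangle=\tr(M_1^{-1}M_2),\label{C1}\\
A_0B_0^{-1}=T(v_0),\qquad B_0A_1^{-1}=T(v_1),\qquad B_1A_0^{-1}=T(v_2).\label{C2}
\end{gather}
\end{definition}

A configuration assigns two matrices to each word $w=w_1\ldots w_n$ on $\{1,2\}$:
\[
M(w)=M_{w_1}\cdots M_{w_n},\qquad \Gamma(w)=E_1E_2^{-1}E_3E_4^{-1}\cdots E_n^{(-1)^{n-1}}.
\]
Here $E_k=A_e$ if $w_k=1$ and $E_k=B_e$ if $w_k=2$, where $e\in\{0,1\}$ is the parity of the number of occurrences of the letter $w_k$ in $w_1\ldots w_{k-1}$.

These definitions have a symmetry. If we exchange $S_1$ with $S_2$, exchange $A_e$ with $B_e$, and change the sign of the form, then every $T(v)$ is inverted and \eqref{C1}, \eqref{C2} remain true. The effect on $M$ and $\Gamma$ is to exchange the letters $1$ and $2$. This exchange also swaps $\mu_1$ and $\mu_2$.

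\begin{lemma}\label{Mutation}
Given a configuration and $c\in\{1,2\}$, there is another configuration, for the same form and the same $\Lambda$, whose functions $M'$ and $\Gamma'$ satisfy
\[
M(\mu_c(w))=M'(w),\qquad \Gamma(\mu_c(ww))=\Gamma'(ww)
\]
for every word $w$.
\end{lemma}

\begin{proof}
By the symmetry, we may take $c=1$. Set
\[
S_0'=M_1S_0,\qquad S_1'=S_0,\qquad B_0'=A_0B_0^{-1}A_1,
\]
and leave $S_2,A_0,A_1,B_1$ unchanged. Write $t=\tr M_1$. Since $M_1=tI-M_1^{-1}$, we have $S_0'=tS_0-S_1$, so $S_0'$ is symmetric. Also, $M_1'=M_1$ and $M_2'=M_1M_2$, which gives $M(\mu_1(w))=M'(w)$. The new vectors are
\[
v_0'=tv_0-v_1=-T(v_0)v_1,\qquad v_1'=v_0,\qquad v_2'=v_2 .
\]
Condition \eqref{C1} holds for the new data because
\[
\langle v_1',v_0'\rangle=t,\qquad
\langle v_0',v_2'\rangle=\tr\bigl((tI-M_1^{-1})M_2\bigr)=\tr(M_1M_2),\qquad
\langle v_1',v_2'\rangle=\tr M_2 .
\]
The last equation in \eqref{C2} is unchanged, and the other two follow from
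\[
A_0B_0'^{-1}=(A_0A_1^{-1})(B_0A_0^{-1})=T(v_0)T(v_1)T(v_0)^{-1}=T(v_0'),\qquad
B_0'A_1^{-1}=T(v_0)=T(v_1').
\]

Let $(j,k)$ be the parities of the numbers of letters $1$ and $2$ in $w$. The corresponding parities for $\mu_1(w)$ are $(j+k,k)$. We claim that
\begin{equation}\label{Gauge}
\Gamma(\mu_1(w))=\Gamma'(w)H_{jk},\qquad\text{where}\quad H_{00}=H_{10}=I,\quad H_{01}=A_1^{-1},\quad H_{11}=A_0 .
\end{equation}
This holds for the empty word. Appending a letter to $w$ multiplies $\Gamma(\mu_1(w))$ on the right by a matrix $D$, multiplies $\Gamma'(w)$ on the right by a matrix $D'$, and changes $(j,k)$ into $(j',k')$, as follows.
\[
\begin{array}{c|ccc|ccc}
 & \multicolumn{3}{c|}{\text{letter }1} & \multicolumn{3}{c}{\text{letter }2}\\
jk & D & D' & j'k' & D & D' & j'k'\\ \hline
00 & A_0 & A_0 & 10 & A_0B_0^{-1} & B_0' & 01\\
10 & A_1^{-1} & A_1^{-1} & 00 & A_1^{-1}B_0 & B_0'^{-1} & 11\\
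01 & A_1 & A_0^{-1} & 11 & A_1B_1^{-1} & B_1^{-1} & 00\\
11 & A_0^{-1} & A_1 & 01 & A_0^{-1}B_1 & B_1 & 10
\end{array}
\]
In all eight cases $H_{jk}D=D'H_{j'k'}$, so \eqref{Gauge} follows by induction. For a word $ww$ both parities are $0$.
\end{proof}

\begin{proposition}\label{Eigen}
Take any configuration and any standard word $u$. If $v\neq0$ and $M(u)v=\lambda v$ with $\lambda^2\ne1$, then
\[
\Gamma(uu)\,\Lambda(vv^{\top})=-\lambda^2\,\Lambda(vv^{\top}).
\]
\end{proposition}

\begin{proof}
By Lemma \ref{Mutation}, if the statement holds for a word $u$ in all configurations, then it holds for $\mu_1(u)$ and $\mu_2(u)$ in all configurations. By the symmetry, it remains to treat $u=1$.

Put $t=\tr M_1$. The matrices $M_1^nS_1$ start with $S_1,S_0$ and satisfy the recurrence with characteristic polynomial $X^2-tX+1$, so they are all symmetric. Let $h_n=\Lambda(M_1^nS_1)$. Then
\[
h_0=v_1,\qquad h_1=v_0,\qquad h_{n+1}=th_n-h_{n-1},\qquad \langle h_0,h_1\rangle=t .
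\]
By \eqref{C2}, $\Gamma(11)=A_0A_1^{-1}=T(h_1)T(h_0)$. Hence
\[
\Gamma(11)h_0=h_0-th_1=-h_2,\qquad
\Gamma(11)h_1=T(h_1)(h_1+th_0)=h_1-th_2=-h_3 .
\]
By linearity, $\Gamma(11)\Lambda(N)=-\Lambda(M_1^2N)$ for every $N$ in the span of $S_0$ and $S_1$. Take
\[
N=S_0-\lambda^{-1}S_1=(M_1-\lambda^{-1}I)S_1 .
\]
This matrix is symmetric, has rank one, and its image is $\C v$. It is therefore a non-zero multiple of $vv^{\top}$, and $M_1^2N=\lambda^2N$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Periodic}]
\textsc{i.} We first choose a configuration. Let $s=\sqrt m$, let $\langle v,w\rangle=\det(v,w)$, and define
\[
\Lambda\mat{e_0}{e_1}{e_1}{e_2}=\frac is\begin{pmatrix}(m-1)e_0+2se_1+e_2\\ (m+2)e_0-2se_1-2e_2\end{pmatrix}.
\]
Take $S_0=I$ and, for $c=1,2$,
\[
S_c=-i\mat011{-cs},\qquad\text{so that}\qquad M_c=i\mat{cs}110 .
\]
Then $v_0=is\,(1,1)^{\top}$, $v_1=(1,0)^{\top}$ and $v_2=(0,2)^{\top}$. The three equations in \eqref{C1} hold, with values $is$, $2is$ and $2$. Moreover,
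\[
T:=T(v_0)=\mat{1+m}{-m}{m}{1-m},\qquad T(v_1)=R,\qquad T(v_2)=L^{-4}.
\]
We satisfy \eqref{C2} by taking $A_0=T$, $A_1=R^{-1}$, $B_0=I$ and $B_1=L^{-4}T$.

\medskip
\textsc{ii.} We now compare $\Gamma$ with the transducer. Put
\begin{gather*}
P=TR=\mat{m+1}1m1,\qquad Q=T^{-1}L^4=\mat{3m+1}{m}{3m+4}{m+1},\\
Z=L^{-4}TR=\mat{m+1}{1}{-3m-4}{-3}.
\end{gather*}
Let $w$ have even length. Appending $11$, $22$, $12$ or $21$ multiplies $\Gamma(w)$ on the right by
\[
P,\ Q,\ T,\ T^{-1}\quad\text{in state }0,\qquad\qquad P^{-1},\ Q^{-1},\ Z^{-1},\ Z\quad\text{in state }1,
\]
respectively. Direct multiplication gives
\begin{align*}
P&=RL^m, & J^{-1}P^{-1}J&=P^{\top}=R^mL,\\
Q&=LR^mL^3, & J^{-1}Q^{-1}J&=Q^{\top}=R^3L^mR,\\
TJ&=RL^{m-1}R, & J^{-1}Z^{-1}&=-R^{m+1}L^3,\\
T^{-1}J&=-LR^{m-1}L, & J^{-1}Z&=R^3L^{m+1}.
\end{align*}
So, if a pair leads from state $e$ to state $e'$ and multiplies $\Gamma$ by $G$, its block in \eqref{Table} equals $\pm J^{-e}GJ^{e'}$.

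After reading $uu$, the transducer is back in state $0$. Its output $O$ therefore satisfies $O=\pm\Gamma(uu)$ as a matrix, and its output on $u^\infty$ is $O^\infty$. It follows that $(y_m(u^\infty),1)^{\top}$ spans the eigenspace of $\Gamma(uu)$ for the eigenvalue of modulus greater than $1$.

\medskip
\textsc{iii.} Write $u^\infty=c_1c_2\ldots$ and
\[
\theta_n=\cfrac1{sc_{n+1}+\cfrac1{sc_{n+2}+\cdots}}\in(0,1).
\]
Rescaling the partial quotients gives $\theta_0=sx$, where $x=x_m(u^\infty)$. Since
\[
M_{c_{n+1}}\binom1{\theta_{n+1}}=\frac i{\theta_n}\binom1{\theta_n},
\]
the vector $v=(1,sx)^{\top}$ is an eigenvector of $M(u)$ with an eigenvalue $\lambda$ of modulus greater than $1$. We have
\[
\Lambda(vv^{\top})=\frac is\begin{pmatrix}m(x+1)^2-1\\ m+2-2mx-2mx^2\end{pmatrix},
\]
which is non-zero because $x>0$. By Proposition \ref{Eigen}, it is an eigenvector of $\Gamma(uu)$ for $-\lambda^2$. By step \textsc{ii}, it is proportional to $(y_m(u^\infty),1)^{\top}$.
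\end{proof}

\begin{remark}
The theorem fails for general words. For $m=1$ and $u=1122$, the number $x_1(u^\infty)$ generates $\Q(\sqrt{221})$, while $y_1(u^\infty)=[\overline{1;2,1,3}]$ generates $\Q(\sqrt5)$.
\end{remark}

\section{Continued Fractions of Linear Complexity}

\begin{lemma}\label{Lin}
If $\bc$ is a characteristic word, then $x_m(\bc)$ and $y_m(\bc)$ belong to $\cL$.
\end{lemma}

\begin{proof}
A block of $n$ partial quotients of $x_m(\bc)$ is determined by a factor of $\bc$ of length $n$ and the parity of its position. Thus $p(n,x_m(\bc))\le2(n+1)$.

By \eqref{Runs}, a block of $n$ partial quotients of $y_m(\bc)$ can be read from $N=3(m+4)n+1$ consecutive letters of the output. The first of these letters is written while some pair is read. All $N$ letters are determined by the state at that moment, the position of the first letter in its block, and the $N$ pairs starting with that pair. By Lemma \ref{Sturm}, $p(n,y_m(\bc))\le2(m+4)(2N+1)$.
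\end{proof}

The next statement can be derived from Raney's transducers \cite{raney}. We give a direct proof, which we will use again in Section 6.

\begin{proposition}\label{Mob}
If $x\in\cL$ and $g\in\GL_2(\Q)$, then $gx\in\cL$.
\end{proposition}

\begin{proof}
We may assume that $g$ has integer entries. Write $x=[a_0;a_1,\ldots]$ and $z=gx=[d_0;d_1,\ldots]$. Since $x$ is badly approximable, so is $z$, and both sequences are bounded. Let $x_n$ and $z_k$ be the complete quotients, let $q_n$ and $q_k'$ be the denominators of the convergents, and put
\[
W_n=\prod_{j=0}^{n-1}\mat{a_j}110,\qquad V_k=\prod_{j=0}^{k-1}\mat{d_j}110 .
\]
Then $x=W_nx_n$ and $z=V_kz_k$.

For large $k$, let $n(k)$ be the largest $n$ with $q_n\le q_k'$. Then $q_{n(k)}\asymp q_k'$. As $q_{n+2}\ge2q_n$ and $q_{k+1}'/q_k'$ is bounded, there is an integer $\kappa$ such that
\[
0\le n(k+j)-n(k)\le\kappa j\qquad(j\ge0).
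\]
Define
\[
C_k=V_k^{-1}gW_{n(k)},\qquad\text{so that}\qquad z_k=C_kx_{n(k)} .
\]
Each column of $V_k$ or of $gW_{n(k)}$ has length $O(q_k')$ and lies within $O(1/q_k')$ of the line spanned by $(z,1)^{\top}$. Up to sign, each entry of $C_k$ is the determinant of two such columns. Hence the integer matrices $C_k$ belong to a finite set $\cF$ of invertible matrices.

Let $\cK(x)$ be the closure of $\{x_n:n\in\N\}$. It is a compact set of irrational numbers. For each $C\in\cF$, the function $t\mapsto\lfloor Ct\rfloor$ is therefore locally constant on $\cK(x)$. By compactness, there is an $r\in\N$ such that, for $C\in\cF$ and $t\in\cK(x)$, the value $\lfloor Ct\rfloor$ depends only on $C$ and the first $r$ partial quotients of $t$.

Fix $\ell\in\N$. Suppose that $C_k=C_{k'}$, and that the blocks of length $\kappa\ell+r$ of $(a_n)$ starting at $n(k)$ and at $n(k')$ coincide. We claim that $d_{k+j}=d_{k'+j}$ for $0\le j<\ell$. Assume that this holds for all indices smaller than $j$, and put $e=n(k+j)-n(k)$. In the product
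\[
C_{k+j}=\bigl(V_k^{-1}V_{k+j}\bigr)^{-1}\,C_k\,\bigl(W_{n(k)}^{-1}W_{n(k)+e}\bigr),
\]
none of the three factors changes if $k$ is replaced by $k'$ and $e$ is kept fixed. Therefore
\[
z_{k+j}=C_{k+j}\,x_{n(k)+e},\qquad z_{k'+j}=C_{k+j}\,x_{n(k')+e}.
\]
The two complete quotients of $x$ share their first $r$ partial quotients, so $d_{k+j}=d_{k'+j}$. This proves the claim, and hence
\[
p(\ell,z)\le\#\cF\cdot p(\kappa\ell+r,x)+O(1)=O(\ell).\qedhere
\]
\end{proof}

\section{Algebraically Dependent Transcendental Numbers}

We can now state our main result.

\begin{theorem}\label{Main}
Let $m\in\N$ and let $\bc$ be a characteristic word. Then $x_m(\bc)$ and $y_m(\bc)$ are transcendental, both belong to $\cL$, and
\[
y_m(\bc)=f_m\bigl(x_m(\bc)\bigr).
\]
If $m\neq4$, then $f_m$ has degree two and its critical points generate $\Q(\sqrt{m^2-4m})$.
\end{theorem}

\subsection{Preliminary Results}

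\begin{lemma}\label{Crit}
The function $f_m$ is not constant. If $m\ne4$, it has degree two and its critical points are the roots of $m(X+1)(X+2)+1$.
\end{lemma}

\begin{proof}
Let $F$ and $G$ be the numerator and the denominator in the definition of $f_m$. Then
\[
F'G-FG'=2m\bigl(m(X+1)(X+2)+1\bigr).
\]
The polynomial in parentheses has discriminant $m^2-4m$. A common root of $F$ and $G$ would be a double root of $F'G-FG'$, so there is none when $m\ne4$. A map of degree two has exactly two critical points, and we have found both.
\end{proof}

\begin{lemma}\label{Equiv}
Let $f,\tilde f\in\Q(X)$ have degree two. If their critical points generate the same quadratic field, then $f=g_2\circ\tilde f\circ g_1$ for some $g_1,g_2\in\GL_2(\Q)$.
\end{lemma}

\begin{proof}
The critical points of $f$ are conjugate quadratic numbers $\gamma,\gamma'$. Choose an affine map $g_1$ over $\Q$ that sends $\gamma$ to a critical point of $\tilde f$. It sends $\gamma'$ to the other one. Then $f$ and $\tilde f\circ g_1$ have the same critical points, so each is a M\"obius transform of $(X-\gamma)^2/(X-\gamma')^2$. Thus $f=g_2\circ\tilde f\circ g_1$ for a M\"obius transformation $g_2$. It sends infinitely many rational numbers to rational numbers, so it is defined over $\Q$.
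\end{proof}

\subsection{Proof of Theorem \ref{Main}}

By Lemma \ref{Sturm}, there are standard words $u_1,u_2,\ldots$ of increasing length that are prefixes of $\bc$. Then $u_n^\infty\to\bc$. Theorem \ref{Periodic} and the continuity of $x_m$ and $y_m$ give the identity.

Both numbers belong to $\cL$ by Lemma \ref{Lin}. If the continued fraction of $x_m(\bc)$ were ultimately periodic, it would have an even period, and $\bc$ would be ultimately periodic as well. So $x_m(\bc)$ is transcendental by Theorem \ref{Bug}. The transcendence of $y_m(\bc)$ and the last assertion follow from Lemma \ref{Crit}.\qed

\subsection{Proofs of Theorem \ref{General} and Corollary \ref{Fib}}

\begin{proof}[Proof of Theorem \ref{General}]
Let $K$ be the field generated by the critical points of $f$. Take $m=1$ if $K=\Q(\sqrt{-3})$, and $m=2$ if $K=\Q(i)$. If $K$ is real, choose a unit $\varepsilon>1$ of norm $1$ in $K$ and take $m=\varepsilon+\varepsilon^{-1}+2$. This is an integer greater than $4$, and $m^2-4m=(\varepsilon-\varepsilon^{-1})^2$. In all cases, $K=\Q(\sqrt{m^2-4m})$.

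By Lemma \ref{Equiv}, $f=g_2\circ f_m\circ g_1$. For a characteristic word $\bc$, put $\xi=g_1^{-1}x_m(\bc)$. Then $f(\xi)=g_2\,y_m(\bc)$. By Theorem \ref{Main} and Proposition \ref{Mob}, both numbers are transcendental and belong to $\cL$. Different slopes give different numbers $\xi$.

Finally, suppose that $f(\xi)=g\xi$ for a M\"obius transformation $g$ with algebraic coefficients. As $\xi$ is transcendental, $f$ and $g$ would be the same rational function, which contradicts $\deg f=2$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{Fib}]
Apply Theorem \ref{Main} with $m=1$. The first pairs of the Fibonacci word are $12,11,21,21,12,11,21,21,12,12,11$, and the corresponding output is
\[
R^2\cdot RL\cdot R^3L^2\cdot L^2\cdot R^2L^3\cdot RL\cdot L^2\cdot R^3L^2\cdot R^2\cdot R^2L^3\cdot RL .
\]
This gives the displayed partial quotients. By \eqref{Runs}, the runs in the output can be counted with finite memory. So $(b_n)$ is the image of a morphic word under a finite-state transducer, and it is morphic by Dekking's theorem (\cite{as}, Theorem 7.9.1).
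\end{proof}

\section{Further results}

Over $\Q(i)$, the map $f_2$ is equivalent to squaring. This yields a statement about the Hurwitz continued fraction \cite{hur}, in which the integer part is replaced by the nearest Gaussian integer
\[
[z]=\lfloor\Re z+\tfrac12\rfloor+i\lfloor\Im z+\tfrac12\rfloor .
\]
Linear complexity is defined as before. We use three facts about the expansion of $z\in\C\setminus\Q(i)$ and its convergents $p_k'/q_k'$. The sequence $|q_k'|$ is strictly increasing \cite{hur}. There is an absolute constant $\gamma$ with $|z-p_k'/q_k'|\le\gamma/|q_k'q_{k+1}'|$ (\cite{gr}, Section 4). The partial quotients are bounded if and only if $z$ is badly approximable by Gaussian rationals (\cite{hines}, Theorem 1; \cite{gr}, Section 4).

\begin{theorem}\label{Hur}
Let $\bc$ be a characteristic word, let $x=x_2(\bc)$, and put
\[
\zeta=\frac{2x+3+i}{2x+3-i}.
\]
Then $\zeta$ is transcendental, and the Hurwitz continued fractions of $\zeta$ and $\zeta^2$ both have linear complexity.
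\end{theorem}

\begin{lemma}\label{HurLem}
Let $x\in\cL$, and suppose that $\cK(x)$ contains no quadratic irrational. For every $g\in\GL_2(\Q(i))$, the Hurwitz continued fraction of $gx$ has linear complexity.
\end{lemma}

\begin{proof}
Taking real and imaginary parts of $qx-p$ shows that $x$ is badly approximable by Gaussian rationals. Hence so is $z=gx$, and its Hurwitz partial quotients are bounded. Scale $g$ to have entries in $\Z[i]$, and repeat the proof of Proposition \ref{Mob} with the Hurwitz expansion of $z$ and with $|q_k'|$ in place of $q_k'$. By the facts above, the matrices $C_k$ again lie in a finite set, now with entries in $\Z[i]$.

The only step that needs a new argument is that $t\mapsto[Ct]$ is locally constant on $\cK(x)$. For real $t$, the functions $\Re(Ct)$ and $\Im(Ct)$ are quotients of integer polynomials of degree at most two, with no pole at an irrational point. Each of them is either constant or takes rational values only at numbers of degree at most two. The set $\cK(x)$ contains no such number, and the assertion follows.
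\end{proof}

\begin{proof}[Proof of Theorem \ref{Hur}]
Let $y=y_2(\bc)$ and $t=2x+3$. The identity $y=f_2(x)$ can be written as $t-1/t=(8y+2)/(2y+1)$. Hence
\[
\zeta^2=\frac{t-1/t+2i}{t-1/t-2i}=\frac{(4+2i)y+1+i}{(4-2i)y+1-i}.
\]
By Theorem \ref{Main} and Lemma \ref{HurLem}, it suffices to show that $\cK(x)$ and $\cK(y)$ contain no quadratic irrational.

If $\cK(x)$ contained one, then $\bc$ would contain arbitrarily high powers of a fixed word. This contradicts Lemma \ref{Sturm}.ii, because the slope is irrational.

If $\cK(y)$ contained one, then the output of the transducer would contain arbitrarily high powers of a fixed word $w$, of length $d$, say. For $m=2$, the sets of blocks in \eqref{Table} are
\[
\{RL^2,\ LR^2L^3,\ RLR,\ LRL\}\ \text{ in state }0,\qquad \{R^2L,\ R^3L^2R,\ R^3L^3\}\ \text{ in state }1 .
\]
In each set, no block is a prefix of another, and only $R^3L^3$ comes from two pairs, namely $12$ and $21$. So the state and the subsequent output determine the next block, the next state, and the number of letters $2$ in the pair being read.

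Inside a high power of $w$, record at the start of each block the state and the position modulo $d$. Away from the end of the power, each record determines the next one. After at most $2d$ blocks, the records are periodic with period at most $2d$. Thus $\bc$ has arbitrarily long factors in which the proportion of letters $2$ is a fraction with denominator at most $4d$. This again contradicts Lemma \ref{Sturm}.ii.
\end{proof}

\section{Final remarks}

The fields in Theorem \ref{General} are exactly the quadratic fields with a unit other than $\pm1$. The unit appears in the proof as an eigenvalue of the matrix $Z\in\SL_2(\Z)$, whose trace is $m-2$. In particular, our construction does not reach quadratic maps with rational critical points. We do not know whether there is a transcendental real number $\xi$ with $\xi,\xi^2\in\cL$, although Theorem \ref{Hur} answers the complex version of this question. Nor do we know whether two transcendental members of $\cL$ can be related by a rational function of degree greater than two.

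\end{document}
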